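\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bt}{\mathbf{t}}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{A short proof of the topological recursion for stuffed maps}}

\vspace{20pt}

\textbf{Abstract}
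\end{center}

\noindent\textsf{Borot proved that the generating series of stuffed maps obey the topological recursion, up to an explicit holomorphic term. We give a short and self-contained proof. We write the Schwinger--Dyson equations as a single product and divide them by a Wiener--Hopf factor of their disc part. The resulting identity has nonnegative coefficients. It gives the convergence of the generating series, their monodromy, and a linear system $(1-\bR)\varphi=f$ for their Laurent coefficients on the spectral curve. The generating series of cylinders is the inverse matrix of $1-\bR$, and the formula $\varphi=(1-\bR)^{-1}f$ is the recursion. The one-cut property and off-criticality are proved on the way, and the weights may be complex.}

\section{Introduction}

\subsection{Problem and main results}

Stuffed maps are discrete surfaces whose $2$-cells may have any genus and any number of boundaries. Their generating series $W_n^g(x_1,\ldots,x_n)$, for genus $g$ and $n$ boundaries, are the coefficients of the large $N$ expansion in the formal hermitian matrix model with arbitrary multi-trace interactions. We reprove the main result of \cite{Bor14}. Its precise form is Theorem~\ref{main}, which covers Theorems~4.2, 4.3 and 5.1 of that article. Informally:

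\begin{proposition}
For tame weights (Definition~\ref{tame}), the forms $W_n^g\,\dd x_1\cdots\dd x_n$ continue meromorphically across the cut of $W_1^0$ and satisfy linear and quadratic loop equations. For $2g-2+n>0$ they are given by the residue formula of \cite{EO07} with initial data $W_1^0$ and $W_2^0$, plus an explicit term $\Phi_n^g$ built from lower topologies.
\end{proposition}

The proof has three steps.
\begin{itemize}
\item[$\bullet$] We treat the force $\sU(x)$ acting on an eigenvalue as one observable, however many traces it contains. The Schwinger--Dyson equations then have the shape of the quadratic loop equations from the start (Lemma~\ref{SD}).
\item[$\bullet$] The coefficient of $W_n^g$ in these equations factors as $\sqrt{\sigma}/A$, where $\sigma$ is a quadratic polynomial and $A$ is a power series with nonnegative coefficients (Lemma~\ref{WH}). Dividing by this coefficient gives convergence and monodromy together (Lemma~\ref{step}).
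\item[$\bullet$] The equation left to solve has the same linear part $1-\bR$ in every topology. For cylinders its right-hand side is the identity matrix, so $W_2^0$ is the inverse of $1-\bR$ (Lemma~\ref{cyl}).
\end{itemize}
Besides Wick's theorem and elementary complex analysis, we use only the Fredholm alternative.

\subsection{Motivations and earlier work}

The recursion for usual maps goes back to \cite{ACKM93,Eyn04}, and cells with two boundaries were treated in \cite{BEO15}. The proof of the general case in \cite{Bor14} imports the one-cut lemma of \cite{BBG12} through a gasket decomposition. It then computes the discontinuity of the Schwinger--Dyson equations term by term, treating three low topologies separately, and rearranges the equations a second time to reach the quadratic loop equations. It concludes with the Cauchy kernels of \cite{BEO15} and a uniqueness lemma for power series solutions. The result was the origin of the blobbed topological recursion \cite{BS17}.

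A second proof was found recently by Borot, Giacchetto and Merkens \cite{BGM26}. They iterate Tutte's decomposition to excise a pair of pants, and enumerate the excised pieces with the help of pointed discs. This gives a formal identity, from which they deduce the residue formula for weights assumed to be analytically good. Their method explains each term combinatorially, which ours does not. Our aim is to reach the analytic theorem quickly, without these decompositions and without quoting any analytic property of generating series of maps.

Several ingredients are borrowed. Up to sign conventions, our $\widetilde W_n^g$ is the formal monodromy of \cite{BGM26}, and \eqref{contour} is the analytic counterpart of their excision formula. Lemma~\ref{WH} combines the factorization of formal Laurent series \cite{Ges80} with a form of Brown's lemma \cite{Bro65}. Budd used Wiener--Hopf factorization for the random walk attached to the peeling of planar maps \cite{Bud18}. Division by $\sqrt\sigma/A$ is the classical inversion of the moment method \cite{ACKM93,Eyn04}. Fredholm theory was applied to convergent multi-trace models in \cite{BGK15}. The final passage from a contour integral to residues is the usual one \cite{Eyn04,BEO15}.

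\subsection{Outline}

Section~\ref{S2} fixes the notations and Section~\ref{S3} contains the formal computations. Section~\ref{S4} gives numerical values to the weights and treats discs and cylinders. The theorem is stated and proved in Section~\ref{S5}.

\section{The formal model}
\label{S2}

\subsection{Definition and notations}

Let $M$ be an $N\times N$ hermitian matrix, and put $\hbar=t/N$ and $p_\ell=\Tr M^\ell/\ell$. Let $\bt=(t^h_{\ell_1,\ldots,\ell_k})$ be formal variables, symmetric in $\ell_1,\ldots,\ell_k\geq1$, and
\[
S=\sum_{k\geq1,\,h\geq0}\frac{\hbar^{2h-2+k}}{k!}\sum_{\ell_1,\ldots,\ell_k}t^h_{\ell_1,\ldots,\ell_k}\,p_{\ell_1}\cdots p_{\ell_k},\qquad \sW(x)=\sum_{\ell\geq0}\frac{\Tr M^\ell}{x^{\ell+1}}.
\]
We write $\langle\cdot\rangle$ for the normalized expectation under the formal measure $\dd M\exp(-\Tr M^2/2\hbar+S)$, and $\kappa$ for its cumulants. By Wick's theorem,
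\[
\kappa\big(\sW(x_1),\ldots,\sW(x_n)\big)=\sum_{g\geq0}\hbar^{2g-2+n}\,W_n^g(x_1,\ldots,x_n).
\]
Here $W_n^g$ counts stuffed maps with a weight $t$ per vertex, $t^h_{\ell_1,\ldots,\ell_k}$ per cell of genus $h$ and perimeters $\ell_1,\ldots,\ell_k$, and $x_i^{-\ell-1}$ if the $i$-th boundary has length $\ell$. We call $2g-2+n$ the \emph{complexity} of $(n,g)$, and we say that $(n,g)$ is \emph{stable} if its complexity is positive.

Throughout, $I=\{2,\ldots,n\}$. The variables $x_I$ are spectators and are expanded at $\infty$. Thus $(x-x_i)^{-2}=\sum_{\ell\geq1}\ell x^{\ell-1}x_i^{-\ell-1}$ is a power series in $x$. Formal computations take place in the ring $\mathbb{Q}[x^{\pm1}][[t,\bt,x_I^{-1}]]$, with the following notations.
\begin{itemize}
\item[$\bullet$] $[f]_-$ is the part of $f$ with strictly negative powers of $x$, and $[f]_+=f-[f]_-$. We write $f\equiv f'$ if $[f-f']_-=0$. The symbol $\oint\frac{\dd\xi}{2\ii\pi}$ extracts the coefficient of $\xi^{-1}$.
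\item[$\bullet$] $f\succeq f'$ means that $f-f'$ has nonnegative coefficients.
\end{itemize}
We use only the following evident properties of $W_n^g$. It is symmetric, it belongs to the above ring, it vanishes at $t=0$, and $W_n^g\succeq0$. Moreover $W_1^0=t/x+O(x^{-2})$ and $W_1^0\succeq t/x+t^2/x^3$, while $W_n^g=O(x^{-2})$ in its first variable if $(n,g)\neq(1,0)$.

\subsection{Potentials}

The series of cells, and of cells whose remaining boundaries are filled with discs, are
\begin{align*}
T_k^h(x_1,\ldots,x_k)&=\sum_{\ell_1,\ldots,\ell_k}\frac{t^h_{\ell_1,\ldots,\ell_k}}{\ell_1\cdots\ell_k}\,x_1^{\ell_1}\cdots x_k^{\ell_k},\\
\widehat T_m^h(x_1,\ldots,x_m)&=\sum_{k\geq m}\frac1{(k-m)!}\oint T_k^h(x_1,\ldots,x_m,\xi_{m+1},\ldots,\xi_k)\prod_{j>m}\frac{W_1^0(\xi_j)\,\dd\xi_j}{2\ii\pi}.
\end{align*}
They do not include the Gaussian term. The force is the observable
\[
\sU(x)=\sum_{\ell\geq1}x^{\ell-1}\frac{\partial S}{\partial p_\ell}=\sum_{k,h}\frac{\hbar^{2h-2+k}}{(k-1)!}\oint\partial_xT_k^h(x,\xi_2,\ldots,\xi_k)\prod_{j=2}^k\frac{\sW(\xi_j)\,\dd\xi_j}{2\ii\pi},
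\]
and we define $U_n^g$ by $\kappa(\sU(x),\sW(x_2),\ldots,\sW(x_n))=\sum_g\hbar^{2g-2+n}\,U_n^g(x;x_I)$.

Let $\langle\cdot\rangle_\epsilon$ and $\kappa_\epsilon$ refer to the model where $\sum_{i\in I}\epsilon_i\sW(x_i)$ is added to $S$. Taking the coefficient of $\prod_{i\in J}\epsilon_i$ in a cumulant appends to it the arguments $\sW(x_i)$, $i\in J$. We expand the moments in $\langle\sU(x)\rangle_\epsilon$ into cumulants, take the coefficient of $\epsilon_2\cdots\epsilon_n$, and absorb the factors $W_1^0$ in $\widehat T$. This gives
\begin{equation}\label{Ung}
U_n^g(x;x_I)=\partial_x\sum_{m\geq1,\,h\geq0}\frac1{(m-1)!}\sum_{(K_i,J_i,g_i)}\oint\widehat T_m^h(x,\xi_2,\ldots,\xi_m)\prod_iW^{g_i}_{|K_i|+|J_i|}(\xi_{K_i},x_{J_i})\prod_{j=2}^m\frac{\dd\xi_j}{2\ii\pi}.
\end{equation}
The $K_i$ are the blocks of a partition of $\{2,\ldots,m\}$. The $J_i$ are disjoint, possibly empty, and cover $I$. The genera satisfy $h+\sum_i(g_i+|K_i|-1)=g$, and no factor is $W_1^0$. In particular $U_n^g\succeq0$.

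The condition on the genera says that the complexities of $(m,h)$ and of the factors add up to $2g-2+n$. So the sum is finite, and for $(n,g)\neq(1,0)$ it splits as
\begin{equation}\label{split}
U_n^g=\mathcal{O}W_n^g+\partial_xV_n^g,\qquad \mathcal{O}f(x)=\oint\partial_x\widehat T_2^0(x,\xi)\,\frac{f(\xi)\,\dd\xi}{2\ii\pi}.
\end{equation}
The \emph{potential} $V_n^g(x;x_I)$ is the sum of the terms to the right of $\partial_x$ in \eqref{Ung} for which $(m,h)$ is stable. It involves only $W$'s of lower complexity than $(n,g)$, and $V_2^0=0$ in our convention.

\section{Schwinger--Dyson equations and consequences}
\label{S3}

\subsection{The equations in product form}

Let $\breve W_n^g=W_n^g$ and $\breve U_n^g=U_n^g$, except that $(x-x_2)^{-2}$ is added to both when $(n,g)=(2,0)$. Put
\[
\widetilde W_n^g(x;x_I)=\delta_{n,1}\delta_{g,0}\,x-W_n^g(x,x_I)-U_n^g(x;x_I).
\]
This will turn out to be the value of $\breve W_n^g$ on the second sheet. Terms of negative genus are zero.

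\begin{lemma}\label{SD}
For all $n\geq1$ and $g\geq0$,
\begin{equation}\label{Q}
Q_n^g:=\widetilde W_{n+1}^{g-1}(x;x,x_I)+\sum_{\substack{J\subseteq I\\0\leq g'\leq g}}\widetilde W_{|J|+1}^{g'}(x;x_J)\,\breve W_{n-|J|}^{g-g'}(x,x_{I\setminus J})\equiv0.
\end{equation}
\end{lemma}
\begin{proof}
Integrate by parts against the vector field $M^\ell$, multiply by $x^{-\ell-1}$ and sum over $\ell\geq0$. With $\widetilde\sW=x/\hbar-\sW-\sU$, the result is $\langle\widetilde\sW(x)\sW(x)\rangle\equiv0$. The sources $\epsilon_i$ add $\eta=\sum_i\epsilon_i(x-x_i)^{-2}$ to the force, so $\langle(\widetilde\sW-\eta)\sW\rangle_\epsilon\equiv0$. Since $\eta$ and $\sW+\widetilde\sW$ are power series in $x$, we have $-\eta\sW\equiv\eta\widetilde\sW$. Hence
\[
\kappa_\epsilon(\widetilde\sW,\sW)+\langle\widetilde\sW\rangle_\epsilon\big(\langle\sW\rangle_\epsilon+\eta\big)\equiv0.
\]
Take the coefficient of $\epsilon_2\cdots\epsilon_n\,\hbar^{2g-3+n}$.
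\end{proof}

For $(n,g)\neq(1,0)$, let $E_n^g$ be $Q_n^g$ without the two terms $(J,g')=(\emptyset,0),(I,g)$. It involves only lower complexities, $-E_n^g\succeq0$, and $E_2^0=0$. With
\[
y=\widetilde W_1^0-W_1^0=x-U_1^0-2W_1^0,
\]
and using $\widetilde W_1^0\equiv-W_1^0$ in the case $(2,0)$, equation \eqref{Q} becomes
\begin{equation}\label{lin}
y\,W_n^g\equiv W_1^0\,\breve U_n^g-E_n^g.
\end{equation}

\subsection{Factorization}

Write $y=x(1-\Lambda)$. The series $\Lambda=(U_1^0+2W_1^0)/x\succeq0$ has no constant term in $(t,\bt)$, so we may define
\[
L=-\ln(1-\Lambda),\qquad A=\exp\,[L]_+=\sum_{k\geq0}A_kx^k,\qquad B=\exp\,[L]_-=\sum_{k\geq0}B_kx^{-k}.
\]
These series have nonnegative coefficients, with $L\succeq\Lambda$, $A\succeq1+[L]_+$ and $B\succeq1+[L]_-$.

\begin{lemma}\label{WH}
The series $\sigma=x^2/B^2$ is a monic quadratic polynomial in $x$. With $\sqrt\sigma=x/B$, we have $y=\sqrt\sigma/A$. For $(n,g)\neq(1,0)$,
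\begin{equation}\label{master}
\boxed{W_n^g=\frac Bx\,\Big[A\,\big(W_1^0\,\breve U_n^g-E_n^g\big)\Big]_-.}
\end{equation}
\end{lemma}
\begin{proof}
By construction $y=x/(AB)$. Since $Q_1^0=\widetilde W_1^0W_1^0\equiv0$, the series $y^2=(x-U_1^0)^2-4Q_1^0$ has no negative powers of $x$. Neither does $\sigma=A^2y^2$. As $\sigma=x^2(1+O(1/x))$, it is a monic quadratic polynomial.

Multiplication by the power series $A$ preserves the relation \eqref{lin}. The left-hand side becomes $\sqrt\sigma\,W_n^g$, which has only negative powers. This is \eqref{master}.
\end{proof}

\section{Analytical properties}
\label{S4}

\subsection{Discs}

We now give complex values to the weights, with $t\neq0$. For a series $F\succeq0$, let $\overline F$ be its value at $(|t|,|\bt|)$, a series in the $x$'s with coefficients in $[0,+\infty]$. The weights are \emph{summable} if all coefficients of all $\overline W{}_n^g$ are finite. A formal identity may be evaluated factor by factor whenever the sums it involves converge absolutely. This always holds for \eqref{master} at summable weights, because all its terms are nonnegative and their total is $W_n^g$.

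\begin{lemma}\label{disc}
For summable weights, $\sigma$ evaluates to $(x-a)(x-b)$ with $a\neq b$. There is a number $\gamma\geq\gamma_0:=\max(|a|,|b|)$ with the following properties.
\begin{itemize}
\item[(i)] $\overline A(\gamma)<\infty$, and $\overline B$ and $\overline W{}_1^0$ converge for $|x|>\gamma$.
\item[(ii)] For some $c>0$ and all $\ell\geq1$, the coefficients of $x^{-\ell-1}x_2^{-2}$ and $x^{-\ell-1}x_2^{-3}$ in $\overline W{}_2^0$ add up to at least $c\gamma^\ell/\ell$.
\item[(iii)] $A^{\pm1}$ and $U_1^0$ converge on $|x|\leq\gamma$. The function $W_1^0$ is holomorphic off the segment $\Gamma=[a,b]$, and for $|x|\leq\gamma$, $x\notin\Gamma$,
\begin{equation}\label{W10}
W_1^0=\tfrac12\big(x-U_1^0-\sqrt\sigma/A\big).
\end{equation}
\end{itemize}
\end{lemma}
In particular $W_1^0$ has a nonzero jump at every interior point of $\Gamma$. So $\Gamma$ is its cut, the segment denoted $\Gamma_{t,\bt^0}$ in \cite{Bor14}.

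\medskip

\begin{proof}
Let $w_1(x)$ and $w_2(x)$ be the coefficients of $x_2^{-2}$ and $x_2^{-3}$ in $W_2^0(x,x_2)$, and let $w_{11}(x)$ be that of $x_2^{-2}x_3^{-2}$ in $W_3^0(x,x_2,x_3)$. We discard terms in \eqref{master}, using $\breve U_2^0\succeq(x-x_2)^{-2}$ and $-E_3^0\succeq2W_2^0(x,x_2)W_2^0(x,x_3)$:
\begin{equation}\label{lower}
w_1\succeq tx^{-2}B,\qquad w_2\succeq2t^2x^{-3}B,\qquad w_{11}\succeq2t^2x^{-1}\big[x^{-4}AB^2\big]_-.
\end{equation}
So $\overline B$ has finite coefficients, and $\sigma$ can be evaluated. Let $a,b$ be its roots at $(t,\bt)$, and $u,v$ its roots at $(|t|,|\bt|)$. Then
\[
[\overline L]_-=\ln\overline B=\sum_{k\geq1}\frac{u^k+v^k}{2k}\,x^{-k}.
\]
All these coefficients are nonnegative, so $u,v$ cannot be a pair of non-real conjugates. Hence they are real. Put $\gamma=\max(|u|,|v|)$, which is positive because $[L]_-\succeq2tx^{-2}$. We have $\overline B_k\leq\gamma^k$. Therefore $\gamma_0\leq\gamma$, and both $\overline B$ and $\overline W{}_1^0\preceq x\overline B$ converge for $|x|>\gamma$.

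For even $k\geq2$ we have $\overline B_k\geq\gamma^k/2k$, and (ii) follows from the first two bounds in \eqref{lower}. For even $k$, the coefficient of $x^{-k}$ in $\overline B{}^2$ is $\sum_{i=0}^ku^iv^{k-i}\geq\gamma^k/2$. This is clear if $uv\geq0$, and otherwise the sum equals $(|u|^{k+1}+|v|^{k+1})/(|u|+|v|)$. By the third bound in \eqref{lower}, the coefficients of $x^0$ and $x^1$ in $\overline A\,\overline B{}^2$ are finite. Thus $\sum_{k\ \mathrm{even}}(\overline A_k+\overline A_{k+1})\gamma^k<\infty$, which completes (i).

The series $A^{\pm1}=\exp(\pm[L]_+)$ are dominated by $A$, and $B^{-1}$ is dominated by $B$. So $A^{\pm1}$ converge absolutely on $|x|\leq\gamma$. The identity $y=xA^{-1}B^{-1}$ can be evaluated, since $\overline A(\gamma)<\infty$ and $\overline B_k\leq\gamma^k$. The Laurent series of $\sqrt{(x-a)(x-b)}$ converges absolutely on $|x|=\gamma$, hence so does $y$, and \eqref{W10} holds on this circle. By Morera's theorem, the right-hand side of \eqref{W10} continues $W_1^0$ to the inside of the circle minus $\Gamma$. Finally, $a=b$ would make $\sqrt\sigma$ a polynomial and give $-2W_1^0=[y]_-=0$, contradicting $t\neq0$.
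\end{proof}

\subsection{Tame weights}

From now on, a \emph{disc} is an open disc centered at $0$ and containing $\Gamma$. We denote it by $D$ and allow it to shrink from line to line.

\begin{definition}\label{tame}
Summable weights are \emph{tame} if, for every $(n,g)$, the coefficient of each monomial in $x_I^{-1}$ in $\overline U{}_n^g(x;x_I)$ converges for $x$ in some disc.
\end{definition}

\begin{remark}\rm
Weights that are tame in the sense of \cite[Definition 4.1]{Bor14} are tame in this sense. There too, series take numerical values by absolute convergence \cite[\S 2.4]{Bor14}, and the $W_n^g$ must have finite coefficients for the definition to apply. That definition requires the convergence, for $x$ near $\Gamma$, of the divided differences
\[
\frac{\partial_xT_k^h(x,\xi_2,\ldots,\xi_k)-\partial_{\xi_1}T_k^h(\xi_1,\xi_2,\ldots,\xi_k)}{x-\xi_1}
\]
integrated against any product of $W$'s, completed by factors $W_1^0$ and summed over $k$. Choose $W_1^0(\xi_1)\succeq t/\xi_1$ as the factor carrying $\xi_1$. By \eqref{Ung}, a finite sum of such series dominates $t\,(U_n^g(x;x_I)-U_n^g(0;x_I))/x$. The term $U_n^g(0;x_I)$ has finite coefficients, by Lemma~\ref{disc} for $(1,0)$, and otherwise because \eqref{master} gives $W_n^g\succeq tx^{-2}U_n^g(0;x_I)$. The admissibility and regularity conditions of \cite{Bor14} will not be needed.
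\end{remark}

\begin{lemma}\label{hol}
For tame weights, $A^{\pm1}$ are holomorphic on a disc, and each $\widehat T_m^h$ converges on $D^m$ for some disc $D$.
\end{lemma}
\begin{proof}
If $\gamma_0<\gamma$, the first claim is in Lemma~\ref{disc}. If $\gamma_0=\gamma$, the factors of $A^{-1}=yB/x$ converge absolutely on an annulus $\gamma<|x|<r$. So $A^{-1}$ converges for $|x|<r$, and we know that it has no zero in $|x|\leq\gamma$.

By \eqref{Ung}, $U_m^h(x;x_2,\ldots,x_m)\succeq\oint\partial_x\widehat T_m^h(x,\xi_2,\ldots,\xi_m)\prod_{j\geq2}W_2^0(\xi_j,x_j)\frac{\dd\xi_j}{2\ii\pi}$. By tameness and Lemma~\ref{disc}(ii), there is $r>\gamma_0$ such that $\widehat T_m^h$ converges absolutely at $(r,s,\ldots,s)$ for every $0<s<\gamma$. By symmetry it does so at all permutations of this point. By the arithmetic-geometric mean inequality, it converges when all arguments equal $(rs^{m-1})^{1/m}$. This number exceeds $\gamma_0$ for $s$ close to $\gamma$.
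\end{proof}

We assume from now on that the weights are tame. Then \eqref{W10} holds on $D\setminus\Gamma$.

\subsection{Analytic continuation}

The Zhukovsky map $x(z)=\frac{a+b}2+\frac{b-a}4(z+1/z)$ sends $\{|z|>1\}$ onto the complement of $\Gamma$, and the unit circle $\mathbb U$ onto $\Gamma$. Parity will refer to the involution $\iota(z)=1/z$. A meromorphic function of $z$ near $\mathbb U$ is even exactly when it is a meromorphic function of $x$ near $\Gamma$. The functions $\sqrt\sigma=\frac{b-a}4(z-1/z)$ and $y$ are odd, and $\dd x=\sqrt\sigma\,\dd z/z$. Circles are oriented counterclockwise.

To a holomorphic function $f$ on $D\setminus\Gamma$ we attach the sequence
\[
f^\sharp_j=-\oint_{|z|=\rho}(z^j-z^{-j})\,\frac{f\,\dd x}{2\ii\pi},\qquad j\geq1.
\]
It grows subexponentially, because $\rho>1$ can be taken arbitrarily close to $1$. Put $e_0=1$ and $e_j=z^j+z^{-j}$. If $F=\sum_{j\geq0}F_je_j$ is holomorphic on $D$, and if $f\,\dd x=\sum_{j\geq1}\varphi_jz^{-j-1}\dd z$, then reading off coefficients gives
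\begin{equation}\label{rules}
(F/\sqrt\sigma)^\sharp=0,\qquad(\tfrac12\partial_xF)^\sharp_j=jF_j,\qquad f^\sharp=-\varphi.
\end{equation}
Expand $\widehat T_2^0(x(z),x(z'))=\sum_{j,k\geq0}R_{jk}\,e_j(z)e_k(z')$, and let $\bR=(jR_{jk})_{j,k\geq1}$. For $f$ as in \eqref{rules} we obtain $(\frac12\mathcal Of)^\sharp=\bR\varphi$. By Lemma~\ref{hol} and Cauchy's estimates, $\bR_{jk}=O(q^{j+k})$ for some $q<1$. So $\bR$ is a compact operator on $\ell^2$, and it maps subexponential sequences into $\ell^2$.

In the next lemma, each series stands for its coefficient of a fixed monomial in $x_I^{-1}$.

\begin{lemma}\label{step}
Let $(n,g)\neq(1,0)$. Suppose that the series which make up $E_n^g$ converge when their non-spectator arguments lie in an annulus $\gamma_0<|x|<r$. Suppose also that $E_n^g$ extends meromorphically to a disc, with poles at most at $a$ and $b$. Then $W_n^g$ is holomorphic off $\Gamma$, and $W_n^g+\frac12\breve U_n^g$ continues to an odd meromorphic function near $\mathbb U$. Writing $W_n^g\,\dd x=\sum_{j\geq1}\varphi_jz^{-j-1}\dd z$, we have
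\begin{equation}\label{system}
(1-\bR)\varphi=\Big(\tfrac12\big(\breve U_n^g-\mathcal OW_n^g\big)+E_n^g/y\Big)^\sharp.
\end{equation}
\end{lemma}
\begin{proof}
Evaluate \eqref{master}. All the factors on its right converge on an annulus $\gamma_0<|x|<r$; for $\breve U_n^g$ this is tameness. By \eqref{W10} we have $AW_1^0\equiv-\frac12\sqrt\sigma$, so
\[
\sqrt\sigma\,W_n^g=-[G]_-,\qquad G=\tfrac12\sqrt\sigma\,\breve U_n^g+AE_n^g.
\]
The function $G$ is holomorphic on $D\setminus\Gamma$. By Cauchy's formula, $[G]_-$ is holomorphic off $\Gamma$ and $[G]_+$ is holomorphic on $D$. Thus $W_n^g$ is holomorphic off $\Gamma$, and
\begin{equation}\label{key}
\boxed{W_n^g+\tfrac12\breve U_n^g+\frac{E_n^g}y=\frac{[G]_+}{\sqrt\sigma}.}
\end{equation}
The two fractions are odd, which proves the second claim. Applying $\sharp$ to \eqref{key} and using \eqref{rules} gives \eqref{system}.
\end{proof}

\subsection{Cylinders}

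Let $\mathcal W_n^g=W_n^g\prod_{i}\dd x(z_i)$ and $\omega_n^g=\breve W_n^g\prod_{i}\dd x(z_i)$. These forms differ only for $(n,g)=(2,0)$, by
\[
\frac{\dd x(z_1)\,\dd x(z_2)}{(x(z_1)-x(z_2))^2}=\frac{\dd z_1\dd z_2}{(z_1-z_2)^2}-\frac{\dd z_1\dd z_2}{(z_1z_2-1)^2}.
\]

\begin{lemma}\label{cyl}
The operator $1-\bR$ has an inverse $\bC$ on $\ell^2$. There is a holomorphic form $H$ on $\{|z|>q\}^2$ such that
\begin{equation}\label{B}
\mathcal W_2^0=\frac{\dd z_1\dd z_2}{(z_1z_2-1)^2}+H,\qquad\omega_2^0=\frac{\dd z_1\dd z_2}{(z_1-z_2)^2}+H.
\end{equation}
For $z$ near $\mathbb U$ and $|z_0|$ large,
\begin{equation}\label{prim}
\int_{\iota(z)}^z\omega_2^0(z_0,\cdot)=\sum_{j,k\geq1}\bC_{jk}\,(z^k-z^{-k})\,\frac{\dd z_0}{z_0^{j+1}}.
\end{equation}
\end{lemma}
\begin{proof}
Define numbers $\bC_{jk}$ by the formal expansion $\mathcal W_2^0=\sum_{j,k\geq1}k\,\bC_{jk}\,z_1^{-j-1}z_2^{-k-1}\dd z_1\dd z_2$. A coefficient in $z_2^{-1}$ is a finite combination of coefficients in $x_2^{-1}$, so Lemma~\ref{step} applies to it, with $E_2^0=0$. We have
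\[
\breve U_2^0-\mathcal OW_2^0=\partial_x\frac1{x_2-x},\qquad\frac{\dd x_2}{x_2-x}=\sum_{k\geq0}e_k(z)\,\frac{\dd z_2}{z_2^{k+1}}.
\]
By \eqref{rules}, equation \eqref{system} therefore reads $\bC=1+\bR\bC$, column by column. The columns of $\bC$ are subexponential, so this equation places them in $\ell^2$. Hence the range of $1-\bR$ contains every basis vector.

The Fredholm alternative \cite[Theorems 4.23 and 4.25]{Rud91} states that, for $\bR$ compact, $1-\bR$ has closed range and is invertible if it is onto. So $1-\bR$ is invertible, with inverse $\bC$. From $\bC=1+\bR+\bR\bC\bR$ we get $\bC_{jk}-\delta_{jk}=O(q^{j+k})$. This gives \eqref{B}, with
\[
H=\sum_{j,k\geq1}k\,(\bC_{jk}-\delta_{jk})\,z_1^{-j-1}z_2^{-k-1}\,\dd z_1\dd z_2.
\]
Integrating the second formula of \eqref{B} term by term gives \eqref{prim}.
\end{proof}

\section{Solution by the topological recursion}
\label{S5}

\subsection{Main result}

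Put $\mathcal V_n^g(z;z_I)=V_n^g(x(z);x(z_I))\prod_{i\in I}\dd x(z_i)$, and
\begin{align*}
\mathcal K(z_0,z)&=\frac{\frac12\int_{\iota(z)}^z\omega_2^0(z_0,\cdot)}{\omega_1^0(z)-\omega_1^0(\iota(z))},\qquad\quad
\Phi_n^g(z_0;z_I)=\frac1{2\ii\pi}\oint_{z\in\mathbb U}\omega_2^0(z_0,z)\,\mathcal V_n^g(z;z_I),\\
\mathcal Q_n^g(z;z_I)&=\omega_{n+1}^{g-1}(\iota(z),z,z_I)+\sum_{\substack{J\subseteq I\\0\leq g'\leq g}}\omega_{|J|+1}^{g'}(\iota(z),z_J)\,\omega_{n-|J|}^{g-g'}(z,z_{I\setminus J}).
\end{align*}
The integral defines $\Phi_n^g$ for $|z_0|>1$ and $|z_i|>1$, and $\Phi_n^g$ is continued analytically from there. Let $\mathcal E_n^g$ be $\mathcal Q_n^g$ without the two terms $(J,g')=(\emptyset,0),(I,g)$.

\begin{theorem}\label{main}
Assume that the weights are tame. For every $(n,g)$, the following statements hold.
\begin{itemize}
\item[(a)] $W_n^g$ is holomorphic on $(\widehat{\mathbb C}\setminus\Gamma)^n$. The form $\omega_n^g$ continues meromorphically to $\mathcal C^n$, where $\mathcal C=\{z\in\widehat{\mathbb C}:|z|>1-\varepsilon\}$ for some $\varepsilon>0$. If $(n,g)$ is stable, its poles lie only at $z_i=\pm1$.
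\item[(b)] \emph{Linear loop equation.} For $z$ near $\mathbb U$ and $|z_i|>1$,
\[
\omega_n^g(\iota(z),z_I)=\widetilde W_n^g(x(z);x(z_I))\,\dd x(z)\prod_{i\in I}\dd x(z_i).
\]
For stable $(n,g)$, this means $W_n^g(x+\ii0,x_I)+W_n^g(x-\ii0,x_I)+\mathcal OW_n^g+\partial_xV_n^g=0$ at interior points of $\Gamma$.
\item[(c)] \emph{Quadratic loop equation.} $\mathcal Q_n^g(z;z_I)$ vanishes to order at least $2$ at $z=\pm1$.
\item[(d)] \emph{Recursion.} If $(n,g)$ is stable, $\Phi_n^g$ is holomorphic in $z_0\in\mathcal C$, and
\begin{equation}\label{TR}
\boxed{\omega_n^g(z_0,z_I)=\Phi_n^g(z_0;z_I)+\sum_{\alpha=\pm1}\Res_{z\to\alpha}\mathcal K(z_0,z)\,\mathcal E_n^g(z;z_I).}
\end{equation}
\end{itemize}
If one disc serves for all the $\widehat T_m^h$ in Lemma~\ref{hol}, then one $\varepsilon$ serves for all $(n,g)$.
\end{theorem}

\begin{proof}
We prove (a), (b) and (d) by induction on the complexity. For $(1,0)$, statements (a) and (b) follow from \eqref{W10}, which also gives $\omega_1^0(z)-\omega_1^0(\iota(z))=-y\,\dd x$. For $(2,0)$, statement (a) is \eqref{B}, and (b) restates that $W_2^0+\frac12\breve U_2^0$ is odd (Lemma~\ref{step}). Now let $(n,g)$ be stable.

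\smallskip
\emph{The lower terms are even.} By \eqref{Ung}, Lemma~\ref{hol} and induction, $V_n^g$ and the $U$'s of lower complexity are holomorphic when their first argument is in $D$ and the others are off $\Gamma$. Take $x_I$ near $\infty$. Then $E_n^g$ is holomorphic on $D\setminus\Gamma$, and (b) in lower complexity gives
\[
E_n^g\,\dd x(z)^2\prod_{i\in I}\dd x(z_i)=\mathcal E_n^g(z;z_I).
\]
The right-hand side is meromorphic near $\mathbb U$, with poles only at $\pm1$. It is invariant under $\iota$: its first term is invariant because $\omega_{n+1}^{g-1}$ is symmetric, and its other terms are permuted. So $E_n^g$ is meromorphic on $D$ with poles at most at $a$ and $b$, and Lemma~\ref{step} applies.

\smallskip
\emph{Solving the linear system.} We work with one coefficient in $x_I^{-1}$ at a time. By \eqref{split} and \eqref{system}, $(1-\bR)\varphi=f^\sharp$ with $f=\frac12\partial_xV_n^g+E_n^g/y$. The sequence $\varphi-f^\sharp=\bR\varphi$ lies in $\ell^2$, and $1-\bR$ sends it to $\bR f^\sharp$. Hence $\varphi=f^\sharp+\bC\bR f^\sharp=\bC f^\sharp$. By \eqref{prim}, this says that for $|z_0|$ large
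\begin{equation}\label{contour}
W_n^g(x(z_0),x_I)\,\dd x(z_0)=-\oint_{|z|=\rho}\Big(\int_{\iota(z)}^z\omega_2^0(z_0,\cdot)\Big)\Big(\frac12\partial_xV_n^g+\frac{E_n^g}y\Big)\frac{\dd x(z)}{2\ii\pi}.
\end{equation}
The right-hand side is holomorphic for $x_I$ near $\infty$. So the series $W_n^g$ converges there, and \eqref{contour} is an identity of functions.

Multiply by $\prod_{i\in I}\dd x(z_i)$. In the term with $V_n^g$, move the contour to $\mathbb U$ and integrate by parts. This gives
\[
\frac1{4\ii\pi}\oint_{\mathbb U}\big(\omega_2^0(z_0,z)-\omega_2^0(z_0,\iota(z))\big)\,\mathcal V_n^g(z;z_I)=\Phi_n^g(z_0;z_I),
\]
because $\iota$ preserves $\mathcal V_n^g$ and reverses the orientation of $\mathbb U$. The term with $E_n^g$ equals $\frac1{2\ii\pi}\oint_{|z|=\rho}2\,\mathcal K\,\mathcal E_n^g$. Its integrand is invariant under $\iota$, so the integral over $|z|=1/\rho$ is the opposite of the integral over $|z|=\rho$. The term is therefore the sum of the residues of $\mathcal K\,\mathcal E_n^g$ between the two circles. Since $y=\sqrt\sigma/A$ vanishes near $\mathbb U$ only at $\pm1$, these are the only poles. This proves \eqref{TR} for $z_0$ and $z_I$ near $\infty$.

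\smallskip
\emph{Continuation in all variables.} The residues in \eqref{TR} are finite sums of products of Laurent coefficients, at $z=\pm1$, of $\mathcal K$ and of forms of lower complexity. By \eqref{B} and induction, they are meromorphic on $\mathcal C^n$, with poles only where a variable equals $\pm1$.

In $\Phi_n^g$ we may replace $\omega_2^0$ by $\mathcal W_2^0$, since the difference contributes the integral around $\Gamma$ of a holomorphic function of $x$. Then $\Phi_n^g$ is a finite sum of integrals of $\widehat T_m^h(x(\zeta_1),\ldots,x(\zeta_m))$ against products of $\mathcal W$'s of lower complexity. The contours are circles $|\zeta_j|=\rho>1$ whose image lies in $D$. The only pole of $\mathcal W_2^0(\zeta,z)$ is at $\zeta z=1$. So these integrals continue to all points of $\mathcal C^n$ whose coordinates have modulus greater than $1/\rho$, with poles only at $z_i=\pm1$, $i\in I$. After shrinking $\mathcal C$, this proves (a) and (d). The shrinking depends only on the disc of the $\widehat T_m^h$, which proves the last sentence of the theorem. Statement (b) says that $W_n^g+\frac12U_n^g$ is odd. It holds coefficientwise by Lemma~\ref{step}, hence everywhere by analytic continuation. The induction is complete.

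\smallskip
\emph{The quadratic equation.} By (b), $\mathcal Q_n^g=Q_n^g\,\dd x(z)^2\prod_{i\in I}\dd x(z_i)$. For $x_I$ near $\infty$, the Laurent series $Q_n^g$ converges on an annulus around $\Gamma$, and it has no negative powers by Lemma~\ref{SD}. It is therefore holomorphic on a disc. Since $\dd x$ vanishes at $\pm1$, we obtain (c) for these $z_I$, and then for all $z_I$ by continuation.
\end{proof}

\begin{remark}\rm
Tameness lets the discs depend on the topology, so in general $\mathcal C$ is a germ along $\mathbb U$, as in \cite[\S 4.4]{Bor14}. Our statement also repairs a few misprints of that article. The prefactor of $\Phi_n^g$ is $1/2\ii\pi$ and not $1/4\ii\pi$, as already noted in \cite{BGM26}. Residues are taken at both points $\pm1$. Of the two expressions for the kernel in \cite[\S 5.1]{Bor14}, which differ by a sign, ours is the first. The potential includes cells with one boundary, and its genus condition is the one in \eqref{Ung}.
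\end{remark}

\subsection{Examples in complexity $1$}

For the torus with one boundary and the sphere with three boundaries, \eqref{Ung} gives
\begin{align*}
V_1^1(x)&=\widehat T_1^1(x)+\frac12\oint\widehat T_3^0(x,\xi_2,\xi_3)\,W_2^0(\xi_2,\xi_3)\,\frac{\dd\xi_2\,\dd\xi_3}{(2\ii\pi)^2},\\
V_3^0(x;x_2,x_3)&=\oint\widehat T_3^0(x,\xi_2,\xi_3)\,W_2^0(\xi_2,x_2)\,W_2^0(\xi_3,x_3)\,\frac{\dd\xi_2\,\dd\xi_3}{(2\ii\pi)^2}.
\end{align*}
As a check of the normalization of $\Phi_n^g$, take $t=1$ and let $t_1^1=s$ be the only nonzero cell weight. The model is Gaussian, with $M$ shifted by $\hbar^2s$. We have $x=z+1/z$ and $W_1^0=1/z$, so the shift adds $-s\,\dd W_1^0=s\,\dd z_0/z_0^2$ to $\omega_1^1$. On the other hand $V_1^1=sx$, and
\[
\Phi_1^1(z_0)=\frac1{2\ii\pi}\oint_{\mathbb U}\frac{\dd z_0\,\dd z}{(z_0-z)^2}\;s\Big(z+\frac1z\Big)=\frac{s\,\dd z_0}{z_0^2}.
\]

\end{document}
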